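\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\olG}{\overline{G}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip{\sl #1}\par\smallskip}

\newtheorem{lem}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}

\title{On solvable groups with exactly two conjugacy classes of the same size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
Suppose that two conjugacy classes of a finite group $G$ have the same size and that no other repetition occurs among the class sizes. We show that if $G$ is solvable, then it is isomorphic to $C_2$, $D_{10}$, $A_4$ or $S_4$. This settles the solvable case of a classification problem first studied by Boner and Ward.

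\section*{Introduction}

Every group in this paper is finite. The class equation makes it hard for a group to avoid repetitions among its conjugacy class sizes. To count the repetitions, let $\delta(G)$ be the number of conjugacy classes of $G$ minus the number of distinct class sizes.

Markel \cite{Markel} conjectured in 1973 that $S_3$ is the only non-trivial group with $\delta(G)=0$. Zhang \cite{Zhang} and Kn\"orr, Lempken and Thielcke \cite{KLT} proved this for solvable groups. Zhou and Gorshkov \cite{ZG} proved it for $\{2,3,5\}$-groups, and Damele \cite{Damele} has recently given a computer-assisted proof for all groups. Herzog and Sch\"onheim \cite{HS} solved the analogous problem for groups of odd order.

The next case is $\delta(G)=1$, in which exactly two classes have the same size. Boner and Ward \cite{BW} began its study in 2001. They showed that such a group with nilpotent derived subgroup is $C_2$, $A_4$ or the dihedral group $D_{10}$ of order $10$. There are further examples, namely $S_4$, $A_5$, $S_5$, $\mathrm{PSL}_2(7)$ and $A_7$, and we know of no classification even for solvable groups. Two difficulties are absent when $\delta(G)=0$. First, $G$ need not be rational, so the structure theory of Gow \cite{Gow} and Heged\H{u}s \cite{Heg} does not apply directly. Second, the additional class spoils the estimates obtained from the class equation.

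We solve the problem for all solvable groups. The proof needs no computer calculations. The non-solvable case is not treated here and remains open.

\begin{maintheorem}
A solvable group $G$ satisfies $\delta(G)=1$ if and only if it is isomorphic to $C_2$, $D_{10}$, $A_4$ or $S_4$.
\end{maintheorem}

\section{Preliminaries}

Put $c(g)=|\C_G(g)|$ and $\Omega=\{c(g)\mid g\in G\}$. The order of an element $g$ is $|g|$. It is \emph{rational} if it is conjugate to every generator of $\gen{g}$, and \emph{irrational} otherwise. A group is rational if all its elements are. The binary octahedral group of order $48$ is denoted by $\BO$.

If $\delta(G)=1$, we call the two classes of equal size the \emph{twins} and write $m_0$ for their centralizer order. If $\delta(G)=0$, we put $m_0=\infty$. The \emph{density} of $X\subseteq G$ is $|X|/|G|$, so the class of $g$ has density $1/c(g)$. Let $\delta(G)\leq1$, and let $X$ be a union of classes whose centralizer orders lie in an infinite set $D$. Then
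\begin{equation}\label{count}
\frac{|X|}{|G|}<\sum_{m\in D}\frac1m+\frac1{m_0},
\end{equation}
and the last term can be omitted unless $X$ contains both twins. We evaluate such sums by Euler products after discarding the small values of $m$ that cannot occur. This technique was used for $\delta(G)=0$ in \cite{ZG}, and also in \cite{Damele}.

We often use the following remark, versions of which appear in \cite[Lemma 2]{KLT} and \cite[Lemma 3]{Damele}. Let $y,y'\in\C_G(w)$ have orders prime to $|w|$. Then $\C_G(wy)=\C_{\C_G(w)}(y)$, and $wy$ is conjugate to $wy'$ in $G$ if and only if $y$ is conjugate to $y'$ in $\C_G(w)$.

\begin{lem}[\cite{ZG}, Lemma 13]\label{fibre}
Let $N\trianglelefteq G$, and let $g_1,\dots,g_k$ represent the classes of $G$ lying over the class of $gN$. Then $\sum_i 1/c(g_i)=1/|\C_{G/N}(gN)|$. In particular, $|\C_{G/N}(gN)|\leq c(g)$.
\end{lem}

\begin{lem}[\cite{Gow}; \cite{Souza}, Theorem B]\label{primes}
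Let $G$ be solvable. If $G$ is rational, then it is a $\{2,3,5\}$-group. If $G$ has exactly two irrational classes, then it is a $\{2,3,5,7\}$-group.
\end{lem}

\begin{lem}[\cite{Huppert}, III.11.9, III.14.23, V.8.14; \cite{Wielandt}]\label{standard}
The following hold.

(a) A $2$-group containing an element with centralizer of order $4$ has order $4$ or is dihedral, semidihedral or generalized quaternion.

(b) A group with a fixed-point-free automorphism of prime order is nilpotent.

(c) If a four-group $A=\{1,a_1,a_2,a_3\}$ acts on a group $O$ of odd order, then $|O|\,|\C_O(A)|^2=\prod_i|\C_O(a_i)|$.
\end{lem}

\begin{lem}\label{section}
If $M/N$ is an abelian chief factor of $G$, or any abelian section with $M,N\trianglelefteq G$, then $c(g)\geq|gM|\,|\C_{M/N}(g)|$. If $8\in\Omega$, then every chief factor of $G$ that is a $2$-group has order at most $16$.
\end{lem}

\begin{proof}
The centralizer of $gN$ contains $\gen{gN}\C_{M/N}(g)$, so the inequality follows from Lemma \ref{fibre}. Let $c(g)=8$, $|M/N|=2^d$ and $n=|gM|$. The $2$-element $g$ has at least $d/n$ Jordan blocks on $M/N$. Thus $n2^{\lceil d/n\rceil}\leq8$, which forces $d\leq4$.
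\end{proof}

An $\bbF_pX$-module has the \emph{eigenvector property} if every non-zero vector is $X$-conjugate to all its non-zero multiples. It is \emph{symplectic} if it has a non-degenerate invariant alternating form. The first assertion of the next lemma is an argument of Gow; see also \cite[Section 2]{GLX}.

\begin{lem}\label{even}
Let $p\geq5$, and let $W$ be an $\bbF_pX$-module with the eigenvector property. Every self-dual composition factor of $W$ is symplectic. If the Brauer character of $W$ is real, then $\dim W$ is even.
\end{lem}

\begin{proof}
The composition factors inherit the eigenvector property. A self-dual one has a non-degenerate invariant form that is symmetric or alternating. In the symmetric case some $z$ has $(z,z)\neq0$, and $z$ is not conjugate to $2z$. So the form is alternating. If the Brauer character is real, the remaining factors occur in dual pairs.
\end{proof}

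\begin{lem}\label{three}
Let $W$ be a vector space over $\bbF_p$ with $p\geq5$, and let $s\in\GL(W)$ have order $3$ and no non-zero fixed vector. Then $s$ centralizes every abelian $2$-subgroup of $\GL(W)$ that it normalizes.
\end{lem}

\begin{proof}
Otherwise, after extending scalars, $s$ moves a weight space of that subgroup. For a non-zero vector $z$ in it, $z+sz+s^2z$ is non-zero and fixed by $s$.
\end{proof}

\begin{lem}\label{irr}
Suppose that $\delta(G)\leq1$ and $G$ is not rational.

(a) The twins are the only irrational classes. If $x$ lies in one of them, then every prime divisor of $c(x)$ divides $|x|$.

(b) There are exactly two irrational characters $\chi,\chi'\in\Irr(G)$. Their difference $\psi=\chi-\chi'$ vanishes outside the twins and takes opposite values on them, and $\psi(x)^2=\pm m_0$. All character values of $G$ lie in the quadratic field $\bbK=\bbQ(\psi(x))$.

(c) Each quotient $G/N$ has at most two irrational classes. If it is not rational, then $N\leq\ker\chi$ and $|\C_{G/N}(xN)|=m_0$. In particular, if $G$ has a cyclic quotient of order $k\in\{3,4\}$, then $m_0=k$.
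\end{lem}

\begin{proof}
Galois conjugate classes have the same size. Also, if $y\in\C_G(x)$ has order prime to $|x|$, then $xy$ is irrational. This gives (a).

The Galois group thus acts on the classes through a group of order $2$. Its non-trivial element moves two classes, and hence two irreducible characters by Brauer's permutation lemma. This gives the quadratic field and the support of $\psi$. The number $\psi(x)$ has trace zero, so its square is rational. Finally $2=[\psi,\psi]=2|\psi(x)|^2/m_0$, and (b) follows.

A class lying over an irrational class is irrational. If $G/N$ is not rational, then its irrational characters are $\chi$ and $\chi'$, and the same computation of $[\psi,\psi]$ in $G/N$ proves (c).
\end{proof}

We keep the notation $x,\chi,\chi',\psi,\bbK$ whenever $G$ is not rational.

\begin{lem}\label{coset}
Suppose that $\delta(G)\leq1$, that $N\trianglelefteq G$ is nilpotent, and that $|\C_{G/N}(tN)|=2=|tN|$. Then $t$ has no non-trivial fixed point on $\rmO_{2'}(N)$. Moreover, either $c(t)=2$, or the twins lie over $tN$ and $4\in\Omega$.
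\end{lem}

\begin{proof}
The classes of $G$ over $tN$ correspond bijectively to the $N$-classes in $Nt$, and $c(g)=2|\C_N(g)|$ for $g\in Nt$. These $N$-classes correspond to the orbits of $N$ on itself, where $a$ acts by $n\mapsto a^{-1}ntat^{-1}$. This action is the product of the corresponding actions of the Sylow subgroups $N_q$.

If $N_q$ has more than one orbit on itself, then the least orbit length occurs at least $q$ times. Hence for odd $q$ there is only one orbit, and $\C_{N_q}(t)=1$. If the same holds for $q=2$, then $c(t)=2$. Otherwise the twins lie over $tN$, and the centralizer orders over $tN$ are powers of $2$ that are at least $4$. Their reciprocals have sum $1/2$ by Lemma \ref{fibre}. If $4$ did not occur, \eqref{count} would bound this sum by $1/4+1/8$.
\end{proof}

\section{Proof of Theorem}

In this section $G$ is a solvable group with $\delta(G)\leq1$ that is not isomorphic to any of
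\[
1,\quad C_2,\quad S_3,\quad D_{10},\quad A_4,\quad S_4 .
\]
We shall derive a contradiction. By Lemmas \ref{primes} and \ref{irr}, $G$ is a $\{2,3,5,7\}$-group, and it is not rational if $7$ divides $|G|$.

\begin{lem}\label{no2}
We have $2\notin\Omega$.
\end{lem}

\begin{proof}
If $c(t)=2$, then $G=O\rtimes\gen{t}$, where $O$ is abelian of odd order and is inverted by $t$. There are $(|O|-1)/2$ classes of size $2$, so $|O|\leq5$. Thus $G$ is $C_2$, $S_3$ or $D_{10}$.
\end{proof}

\begin{lem}\label{no3}
We have $3\notin\Omega$.
\end{lem}

\begin{proof}
Let $c(s)=3$ and $O=\rmO_{3'}(G)$. Then $\gen{s}$ is a Sylow $3$-subgroup, $G/O$ is $C_3$ or $S_3$, and $O$ is nilpotent by Lemma \ref{standard}(b). Also $O\neq1$, since $\delta(C_3)=2$ and $G\not\cong S_3$.

Suppose that $G/O\cong C_3$. The twins are the classes of $s$ and $s^{-1}$. All classes in $\Z(O)\setminus\{1\}$ have size $3$, so $|\Z(O)|=4$ and $O$ is a $2$-group. The set $O\setminus\{1\}$ has density at least $1/4$, and its centralizer orders are powers of $2$. By \eqref{count}, one of them is $4$. The corresponding centralizer is $\Z(O)$, so $O=\Z(O)$ and $G\cong A_4$.

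Suppose that $G/O\cong S_3$, and let $t$ be a $2$-element over a transposition. By Lemma \ref{coset}, $t$ inverts $\rmO_{2'}(O)$. Hence $s$ centralizes this subgroup, and $O$ is a $2$-group. By Lemmas \ref{coset} and \ref{no2}, we have $4\in\Omega$. By Lemma \ref{standard}(a), $O$ is cyclic, dihedral or generalized quaternion. As $s$ acts fixed-point-freely, $O$ is a four-group and $G\cong S_4$.
\end{proof}

\begin{lem}\label{no4}
We have $4\notin\Omega$.
\end{lem}

\begin{proof}
Suppose that $c(g)=4$. Let $T$ be a Sylow $2$-subgroup containing $g$, and put $O=\rmO_{2'}(G)$ and $\olG=G/O$. Lemma \ref{standard}(a) describes $T$. The subgroup $\rmO_2(\olG)$ contains its centralizer, and it has a non-trivial automorphism of odd order only if it is a four-group or $Q_8$. By Lemmas \ref{irr} and \ref{no3}, $G$ has no quotient of order $3$. Hence $\olG$ is $T$, $S_4$, $\GL_2(3)$ or $\BO$. Lemma \ref{irr}(c) gives $|T|\leq16$. For $h\in T$ we have $\C_G(h)/\C_O(h)\cong\C_{\olG}(\overline h)$.

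\step{(1) If $h\in T$ and $\C_{\olG}(\overline h)=\gen{\overline h}$, then $\C_O(h)=1$.}

Here $\C_G(h)=\gen{h}\times\C_O(h)$, so $\delta(\C_O(h))\leq1$. A non-trivial group of odd order either is $C_3$ or has at least two pairs of mutually inverse classes. In both cases $\delta\geq2$.

\step{(2) Let $h\in T$, and suppose that $\C_G(h)=C\rtimes S$, where $C=\C_O(h)$ and $S$ is a $2$-group with $|S:\gen{h}|=2$. Put $F=\C_C(S)$. Then one of the following holds:
\begin{itemize}
\item $C=1$;
\item $|C|=3$ and $F=1$, and the centralizer orders over $\overline h$ are $3|S|$ and $3|S|/2$;
\item $|C|=5$ and $F=1$, and the twins lie over $\overline h$;
\item $|F|=3$ and $C$ is non-abelian, and the twins lie over $\overline h$.
\end{itemize}}

If $F=1$, then $S/\gen{h}$ inverts $C$. The elements $hy$ with $1\neq y\in C$ form $(|C|-1)/2$ classes with centralizer order $|C||S|/2$, which gives the first three cases.

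Let $F\neq1$. Elements of $F$ that are conjugate in $CS$ are conjugate in $\N_{CS}(S)=F\times S$. So the non-trivial classes of $F$ give distinct irrational classes of elements $hy$, and $|F|=3$. If $C$ were abelian, then $h$, $hy$ and $hy^{-1}$ would give three classes of equal size for $1\neq y\in F$.

\step{(3) $T$ is not cyclic.}

Let $T=\gen{a}$ and $\tau=a^2$. By (1), $\C_O(a)=1$ and the twins are the classes of $a^{\pm1}$. By (2), $\C_O(\tau)=\gen{y}$ has order $3$, and $c(\tau y)=6$. In a chief series through $O$, exactly one factor $Y=M/N$ below $O$ has non-trivial $\tau$-fixed points. The groups $O/M$ and $N$ are abelian and inverted by $\tau$.

If $O$ acts non-trivially on $Y$, then $\tau$ interchanges the weights of $O/M$ in pairs, so $\dim Y=2\dim\C_Y(\tau)=2$. This is impossible, as $\GL_2(3)$ has no non-trivial subgroup of order prime to $6$. Hence $Y$ is central in $O/N$, $|Y|=3$, and $O/N$ is nilpotent. If $z\in O/N$ has prime order $p\geq5$, then the centralizer of $yN$ induces at most the inversion on $\gen{z}$. So $(yN)z$ lies in a third irrational class. Thus $O/N$ is a $3$-group.

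Suppose that $N$ contains a minimal normal $p$-subgroup $V$ of $G$ with $p\geq5$. As $\tau$ inverts $V$, the group $G$ acts on $V$ through $\gen{y}T$, and $\C_G(y)$ acts through $\gen{y,\tau}$. If $y$ fixes some $1\neq z\in V$, then $yz$ is irrational. Otherwise all classes in $V\setminus\{1\}$ have size $12$, so $|V|=13$. Both are impossible, and $O$ is a $3$-group.

Now $c(y)=2|\C_O(y)|\neq6$, so $c(y)\geq18$ and $|G|\geq36$. The other non-trivial classes in $O$ have centralizer orders $3^j\geq9$. The density $1/4$ of $O$ is therefore less than $1/36+1/18+1/6=1/4$, a contradiction.

\step{(4) $T$ is neither a four-group nor $Q_8$.}

If $T\cong Q_8$, then (1) gives three classes with centralizer order $4$. If $T=\{1,g,h,gh\}$, then $g$ inverts $O$ and $O=\C_O(h)\times\C_O(gh)$. By (2), both factors have order at most $5$. If one is trivial, then $4$ is a repeated centralizer order and $\Z(G)\neq1$. If they have the same order greater than $1$, then two centralizer orders are repeated. Otherwise $G\cong S_3\times D_{10}$. In each case $\delta(G)\geq2$.

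\step{(5) $T$ is not dihedral of order $8$.}

Let $T=\gen{a,h}$ with $|a|=4$ and $|h|=2$, and put $\tau=a^2$ and $n=ah$. If $\olG\cong S_4$, choose $\overline h$ to be a transposition. By (1), $\C_O(a)=1$. Put
\[
F_h=\C_O(\gen{h,\tau}),\qquad F_n=\C_O(\gen{n,\tau}),\qquad f=|O:\C_O(\tau)|^{1/2}.
\]
Since $a$ inverts $\C_O(\tau)$, we have $\C_O(\tau)=F_h\times F_n$. Lemma \ref{standard}(c) gives $|\C_O(h)|=f|F_h|$ and $|\C_O(n)|=f|F_n|$.

Let $\olG=\overline T$. By symmetry we may assume that the twins do not both lie over $\overline n$. By (2), $F_n=1$ and $f\leq3$. If $F_h\neq1$, then $|\C_O(h)|\leq9$, so $\C_O(h)$ is abelian, contrary to (2). Hence $F_h=1$. Then either $4$ occurs three times as a centralizer order, or both $6$ and $12$ are repeated.

Let $\olG\cong S_4$. Now $n$ and $\tau$ are conjugate, so $f=|F_h|$. If $F_h\neq1$, then $|\C_O(h)|=9$, contrary to (2). Hence $\C_O(h)=1$, and the twins are the classes of $h$ and $a$. The group $O$ is inverted by $h$, so it is centralized by the preimage of $A_4$. The elements $\tau y$ with $1\neq y\in O$ form $(|O|-1)/2$ classes of equal size. As $G\not\cong S_4$, we get $|O|=3$. A Sylow $3$-subgroup has order $9$, and its normalizer acts on it by inversion. Its six elements outside $O$ give three classes with centralizer order $9$, a contradiction.

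\step{(6) Final contradiction.}

We are left with $|T|=16$. The group $\olG$ has two irrational classes, consisting of self-centralizing elements of order $8$. So $m_0=8$, and we may take $x\in T$. We have $\C_{\olG}(\overline x^2)=\gen{\overline x}$. By (2), $|\C_O(x^2)|=3$, and the value $12$ occurs over $\overline x^2$. By (1) and (2), every $h\in T$ with $|\C_{\olG}(\overline h)|=4$ therefore has $\C_O(h)=1$. If $\olG=\overline T$, there are two classes of such elements, which is impossible.

Thus $\olG$ is $\GL_2(3)$ or $\BO$. Take such an $h$ and put $\tau=x^4$. Since $h^2\in\gen{\tau}$, the element $h$ inverts $O_1=\C_O(\tau)$. So the subgroup $\SL_2(3)$ of $\C_G(\tau)/O_1\cong\olG$ centralizes $O_1$, and $O_1=\C_O(x^2)$ has order $3$. A Sylow $3$-subgroup of $\C_G(\tau)$ has order $9$, and its normalizer in $\C_G(\tau)$ acts on it by inversion. Its six elements $s$ outside $O_1$ give three classes of elements $\tau s$ with centralizer order $18$, a contradiction.
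\end{proof}

By Lemma \ref{irr}(c), \emph{$G$ has no cyclic quotient of order $3$ or $4$}. We use this below without further reference.

\begin{lem}\label{no57}
No chief factor of $G$ has order $5$ or $7$. In particular, $5,7\notin\Omega$.
\end{lem}

\begin{proof}
Let $V=M/N$ be a chief factor of order $p\in\{5,7\}$. The cyclic group $G/\C_G(V)$ has order $k\leq2$. So $V$ contains $(p-1)/k$ irrational classes of $G/N$, whence $p=5$ and $k=2$.

Put $C=\C_{G/N}(V)$. If $y\in C$ is a $5'$-element and $1\neq v\in V$, then $yv$ is irrational. Hence $C$ is a $5$-group. Now $4$ does not divide $|G/N|$, so all non-trivial elements of $C$ are irrational. Thus $C=V$, $G/N\cong D_{10}$ and $m_0=5$. The element $x$ has order $5$ and acts fixed-point-freely on $N$, so $N$ is nilpotent. Lemma \ref{coset} gives $2\in\Omega$, a contradiction.

Finally, if $p\in\Omega$, then a Sylow $p$-subgroup has order $p$.
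\end{proof}

\begin{lem}\label{biprimary}
The order of $G$ is divisible by $5$ or by $7$.
\end{lem}

\begin{proof}
Suppose that $G$ is a $\{2,3\}$-group. The reciprocals of the $\{2,3\}$-numbers greater than $4$ have sum $11/12$. By the class equation, the reciprocals of those not in $\Omega$ have sum $1/m_0-1/12\leq1/12$. Hence $8,9\in\Omega$. Also $32$ divides $|G|$, because the multiples of $32$ contribute $3/32>1/12$. Let $c(y)=9$.

\step{(1) $\rmO_2(G)\neq1$.}

Otherwise, with $F=\rmO_3(G)$, the group $G/F$ acts faithfully on $Y=F/\Phi(F)$. As $|\GL_2(3)|_2=16$, we have $\dim Y\geq3$. By Lemma \ref{section}, $yF$ has order $3$ and acts with one Jordan block, and $\dim Y=3$. Hence $y$ permutes the homogeneous components of $E=\rmO_2(G/F)$ on $Y$ transitively. If there is only one component, then $E$ consists of scalars, although it contains its centralizer in $G/F$. So there are three components and $G/F\leq C_2\wr S_3$. This gives $|G|_2\leq16$, a contradiction.

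\step{(2) Final contradiction.}

Let $U$ be a minimal normal $2$-subgroup and put $\olG=G/\C_G(U)$. Since $\C_U(y)=1$, Lemma \ref{section} shows that $|U|$ is $4$ or $16$.

Let $|U|=16$. The subgroup $\rmO_3(\olG)$ contains its centralizer, so by irreducibility it is a Sylow $3$-subgroup $C_3\times C_3$ of $\GL_4(2)$. Hence $\olG\leq S_3\wr C_2$, and $\olG$ interchanges the two summands of $U$. Since $G$ has no cyclic quotient of order $3$ or $4$, the group $\olG$ induces both maps $(a,b)\mapsto\pm(b,a)$ on $C_3\times C_3$. Both coordinates of $\overline y$ are non-trivial, so one of these maps fixes $\overline y$. Thus $|\C_{\olG}(\overline y)|\geq18$, contrary to Lemma \ref{fibre}.

Hence $|U|=4$ and $\olG\cong S_3$. If $g$ maps to the identity or to a transposition, then $4$ divides $|\gen{g}\C_U(g)|$, and hence $c(g)$. These elements have density $2/3$. The reciprocals of the $\{2,3\}$-numbers $4k$ with $k>1$ have sum $1/2$. So \eqref{count} gives $2/3<1/2+1/8$, which is false.
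\end{proof}

For rational groups, the next lemma is contained in the theorem of Heged\H{u}s \cite{Heg}.

\begin{lem}\label{normal}
For $p\in\{5,7\}$, a Sylow $p$-subgroup of $G$ is normal.
\end{lem}

\begin{proof}
Otherwise, let $X$ be a quotient of least order with a non-normal Sylow $p$-subgroup. Then $X$ has a unique minimal normal subgroup $A$, which is a $q$-group with $q\neq p$. By the Frattini argument, $X=A\rtimes K$, where $K$ is a Sylow $p$-normalizer and acts faithfully on $A$. Let $E$ be a minimal normal $p$-subgroup of $K$, of order $p^d$. By Lemma \ref{no57}, $d\geq2$.

The group $\Irr(A)$ is the direct product of the non-trivial fixed subgroups $U_i$ of certain hyperplanes $E_i$ of $E$, and $\bigcap_iE_i=1$. Hence, for $1\leq j\leq d$, some $\lambda\in\Irr(A)$ has a stabilizer $E_\lambda$ of index $p^j$ in $E$.

\step{(1) If $\lambda\neq1$ and $\dim E_\lambda$ is odd, then at least two irrational irreducible characters of $X$ lie over $\lambda$.}

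Extend $\lambda$ to $\widehat\lambda\in\Irr(AK_\lambda)$, trivial on $K_\lambda$. The characters over $\lambda$ are the $(\widehat\lambda\theta)^X$ with $\theta\in\Irr(K_\lambda)$. There are at least two, as $E_\lambda\neq1$. If $\lambda$ is not conjugate to all its non-trivial powers, then they are all irrational. Otherwise they are permuted by the Galois group, and it suffices to find one irrational character.

Suppose that there is none. Let $m$ be prime to $|X|$, and let $k\in K$ conjugate $\lambda$ to $\lambda^m$. Then $k$ normalizes $K_\lambda$ and $E_\lambda$. By the Clifford correspondence, $\theta(g^m)=\theta(kgk^{-1})$ for all $\theta\in\Irr(K_\lambda)$ and $g\in K_\lambda$. So $g^m$ and $kgk^{-1}$ are conjugate in $K_\lambda$.

Taking $m=-1$, we see that the Brauer character of $K_\lambda$ on $E_\lambda$ is real. Taking $m\equiv1\pmod q$ and $k=1$, we see that $E_\lambda$ has the eigenvector property. This contradicts Lemma \ref{even}.

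\step{(2) $K$ is rational, $p=5$, $d=2$, and $\N_K(E_1)$ is transitive on $U_1\setminus\{1\}$.}

One of $d-1$ and $d-2$ is odd. By (1), $\chi$ and $\chi'$ are characters of $X$ that are non-trivial on $A$. So $K$ is rational. By Lemmas \ref{primes} and \ref{even}, $p=5$ and $E$ is symplectic.

By (1), the characters $\lambda\neq1$ with $\dim E_\lambda$ odd form a single orbit. If $d\geq4$, then $j=1$ and $j=3$ would give two orbits. Hence $d=2$, and the transitivity follows.

\step{(3) Final contradiction.}

Each of $q=2,3,7$ has order $4$ modulo $5$. So $E/E_1$ makes $U_1$ a vector space over $\bbF_{q^4}$, say of dimension $n$, on which $\N_K(E_1)$ acts semilinearly. By (2), $q^{4n}-1$ divides the order of the $\{2,3,5\}$-group $K$. Zsigmondy's theorem gives $n=1$.

Let $b\in\N_K(E_1)$ be a $5'$-element that acts linearly on $U_1$. Then $b$ centralizes $E/E_1$, and hence $E_1$, because $E$ is symplectic. Take $1\neq z\in E_1$. As $bz$ is rational in $K$, some $a\in\C_K(b)$ satisfies $z^a=z^2$. This $a$ acts on $E/E_1$ by cubing, so its associated field automorphism generates $\mathrm{Gal}(\bbF_{q^4}/\bbF_q)$. Therefore $b$ acts as a scalar from $\bbF_q$.

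It follows that the $5'$-part of $q^4-1$ divides $4(q-1)$. For $q=2,3,7$ this says that $3\mid4$, $16\mid8$ and $96\mid24$, respectively, a contradiction.
\end{proof}

Write $G=P\rtimes H$, where $P=P_5\times P_7\neq1$ is the product of these Sylow subgroups and $H$ is a $\{2,3\}$-group. Every element of $G$ is conjugate to some $wz$ with $w\in H$ and $z\in\C_P(w)$.

By a \emph{factor} we mean a chief factor $V$ of $G$ inside $P$. It is an irreducible $\bbF_pH$-module of dimension at least $2$, and $P$ acts trivially on it. We write $H_V$ for the subgroup of $\GL(V)$ induced by $G$. The Brauer character of $V$ is an ordinary character of $H\cong G/P$. If $H$ is not rational, then neither is $G$, and we choose $x\in H$. We refer to this case by writing $x\in H$.

\begin{lem}\label{modules}
Let $V$ be a factor, $w\in H$ and $W=\C_V(w)$.

(a) If the Brauer character of $V$ is real, then $V$ is symplectic and $\dim W$ is even. Otherwise $x\in H$, $\chi'=\overline\chi$, and this character is $\chi$ or $\overline\chi$.

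(b) If $G$ is rational or $x\in H$, then the $\C_H(w)$-module $W$ has the eigenvector property.

(c) If $W\neq0$, then the group induced by $\C_H(w)$ on $W$ has order divisible by $4$ or contains an element of order $6$.
\end{lem}

\begin{proof}
Let $V=M/N$ have characteristic $p$. A non-degenerate quadratic form on $V$ takes every non-zero value. If it were invariant, then $V$ would contain at least $p-1$ irrational classes of $G/N$. So a self-dual $V$ is symplectic, and $W$ is then a non-degenerate subspace. In general the Brauer character is a sum of distinct Galois conjugate irreducible characters, which proves (a).

In (b), all elements of order divisible by $p$ are rational in $G/N$. Apply this to $wz$ for $0\neq z\in W$.

Suppose that the induced group violates (c). Then every such $wz$ is irrational. Hence there are exactly two orbits on $W\setminus\{0\}$, and they have equal length. Also $H$ is rational, so $\dim W$ is even. The common length $(|W|-1)/2$ is then divisible by $4$, a contradiction.
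\end{proof}

\begin{lem}\label{octa}
Let $V$ be a factor with $-1\in H_V$. Suppose that $s\in H_V$ has order $3$, that $\C_V(s)=0$, and that $|\C_{H_V}(s)|=6$. Then $H_V\cong\BO$, $m_0=8$, and $\C_G(V)=\ker\chi$.
\end{lem}

\begin{proof}
Put $Z=\gen{-1}$ and $D=\rmO_2(H_V)$. Since $\gen{s}$ is a Sylow $3$-subgroup, we have $H_V/D\cong S_3$. Also $\C_D(s)=Z$.

Suppose that $D>Z$, and let $D_0/Z$ be a minimal $s$-invariant subgroup of $\Z(D/Z)$. It has order $4$. By Lemma \ref{three}, $D_0$ is non-abelian, so $D_0\cong Q_8$. As $D$ centralizes $D_0/Z$, we have $D=D_0\C_D(D_0)$. If $\C_D(D_0)>Z$, then in the same way $\C_D(D_0)$ contains an $s$-invariant subgroup $D_1\cong Q_8$. Choose an isomorphism $\phi\colon D_0\to D_1$ commuting with $s$. Then $\{a\phi(a)\mid a\in D_0\}$ is a four-group on which $s$ acts non-trivially, contrary to Lemma \ref{three}. Thus $D=Z$ or $D\cong Q_8$.

Let $t\in H_V$ be a $2$-element inverting $s$. Then $t^2\in Z$ and $\C_{H_V}(t)=\gen{t}Z$. If $t^2=1$, then $\C_V(t)\neq0$, and a preimage of $t$ violates Lemma \ref{modules}(c). So $t^2=-1$. If $D=Z$, then $H_V$ has a cyclic quotient of order $4$. Hence $H_V\cong\BO$.

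This group has two faithful irrational characters of degree $2$, and its irrational elements have centralizers of order $8$. Now apply Lemma \ref{irr}(c).
\end{proof}

\begin{lem}\label{no6}
We have $6\notin\Omega$.
\end{lem}

\begin{proof}
A centralizer of order $6$ has non-trivial centre, so it is cyclic. Thus we may suppose that $\C_G(g)=\gen{g}$, where $g=uv\in H$ with commuting $u$ and $v$ of orders $2$ and $3$. Let $V$ be any factor.

The group $\gen{u}$ is a Sylow $2$-subgroup of $\C_H(v)$. So $\C_H(v)=Q\gen{u}$ for a normal $3$-subgroup $Q$, and $u$ inverts $Q/\gen{v}$. Lemma \ref{modules}(c) gives $\C_V(v)=0$.

Similarly, $\gen{v}$ is a Sylow $3$-subgroup of $\C_H(u)$. With $D=\rmO_2(\C_H(u))$, the group $\C_H(u)/D$ embeds in $S_3$, and $v$ acts fixed-point-freely on $D/\gen{u}$. Suppose that $W=\C_V(u)\neq0$. By Lemma \ref{three}, $v$ centralizes the centre of the image of $D$ in $\GL(W)$. So this image is trivial, contrary to Lemma \ref{modules}(c).

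Hence $u$ acts as $-1$ on $V$. The images of $v$ and $g$ in $H_V$ have the same centralizer, which has order $6$ by Lemma \ref{fibre}. By Lemma \ref{octa}, $m_0=8$ and $G/\ker\chi\cong\BO$, and the involution of this quotient acts as $-1$ on every factor.

Of the $48$ elements of $\BO$, thirty have order $4$ or $8$. An element of $G$ over one of these centralizes no non-trivial element of $P$. Its centralizer order is thus a $\{2,3\}$-number $4k$ with $k>1$. Now \eqref{count} gives $5/8<1/2+1/8$, a contradiction.
\end{proof}

\begin{lem}\label{notboth}
Let $V$ be a factor of characteristic $5$.

(a) Suppose that $\rmO_3(H_V)=1$, and that $m_0\neq8$ or $V$ is a minimal normal subgroup of $G$. Then $\Omega$ does not contain both $8$ and $9$.

(b) If $x\in H$ and $V$ is a symplectic minimal normal subgroup of $G$, then $\rmO_3(H_V)=1$.
\end{lem}

\begin{proof}
(a) Suppose that $8\in\Omega$ and $c(y)=9$. Let $s$ be the image of $y$ in $H_V$, so $\C_V(s)=0$. The subgroup $E=\rmO_2(H_V)$ contains its centralizer. If $|s|=9$, then $s^3$ acts non-trivially on some chief factor inside $E$. That chief factor has dimension at least $6$, contrary to Lemma \ref{section}.

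So $|s|=3$, and $s$ centralizes $\Z(E)$ by Lemma \ref{three}. As $|\C_{H_V}(s)|\leq9$, this order is $6$ and $\Z(E)=\gen{-1}$. By Lemma \ref{octa}, $H_V\cong\BO$ and $m_0=8$. Hence $V$ is a minimal normal subgroup. No element of prime order in $H_V$ fixes a non-zero vector, so all classes in $V\setminus\{0\}$ have size $48$. They are not twins, so $|V|=49$, which is absurd.

(b) Suppose that $B$ is a minimal normal $3$-subgroup of $H_V$, and let $V_1$ be a homogeneous component of $V$ under $B$. The irreducible $\bbF_5B$-modules are self-dual, so $V_1$ is non-degenerate. The group $B$ induces a group $\gen{\omega}$ of order $3$ on $V_1$. This makes $V_1$ a vector space over $\bbF_5[\omega]=\bbF_{25}$.

The quadratic form $q(z)=(z,(\omega-\omega^{-1})z)$ on $V_1$ is non-degenerate. It satisfies $q(\alpha z)=\alpha^6q(z)$ for $\alpha\in\bbF_{25}$. An element stabilizing $V_1$ either is $\bbF_{25}$-linear and preserves $q$, or inverts $\omega$ and changes the sign of $q$.

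Choose $z$ with $q(z)\neq0$ and $\alpha$ with $\alpha^6=2$. Then $z$ and $\alpha z$ have the same centralizer in $G$ and are not conjugate. So the twins lie in $P$, contrary to $x\in H$.
\end{proof}

\begin{lem}\label{exact}
Suppose that $c(g)$ is divisible by $p\in\{5,7\}$ but not by $p^2$, and let $t$ be its $\{2,3\}$-part. Then $x\in H$, and the following hold for an integer $e\geq2$.

(a) If $p=5$, then $\bbK=\bbQ(i)$, $m_0=4e^2$, and $t=2^j$ with $j\geq1$. Some factor $V$ of characteristic $5$ has $\rmO_3(H_V)=1$. Moreover, $c(g)\neq10$.

(b) If $p=7$, then $\bbK=\bbQ(\sqrt{-3})$, $m_0=3e^2$, and $e$ is an even divisor of $t$. If $e=2$, then $9\nmid t$ and $c(g)\neq42$. If $c(g)=14$, then $e=2$ and $|G|_2\leq8$.
\end{lem}

\begin{proof}
Write $g=wz$ with $w\in H$ and $z\in\C_P(w)$. The $p$-group $\C_{P_p}(w)$ has an element with centralizer of order $p$, so it has order $p$. Hence $\dim\C_V(w)=1$ for some factor $V$ of characteristic $p$. By Lemma \ref{modules}(a), $x\in H$, and we may assume that $V$ has Brauer character $\chi$ and that $\psi=\chi-\overline\chi$.

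Put $S=\C_H(w)$. Then $|w|$ divides $t$, and $t$ divides $|S|$. By Lemma \ref{modules}(b), $S$ acts on the line $\C_V(w)$ with a linear Brauer character $\lambda$ of order $p-1$. For $s\in S$,
\begin{equation}\label{avg}
\lambda(s)=\frac1{|w|}\sum_{a\in\gen{w}}\chi(as),\qquad
\lambda(s)-\overline{\lambda(s)}=\frac1{|w|}\sum_{a\in\gen{w}}\psi(as).
\end{equation}
The first formula determines $\bbK$. Thus $\psi(x)=\pm2ei$ if $p=5$, and $\psi(x)=\pm e\sqrt{-3}$ if $p=7$, for a positive integer $e$. Lemma \ref{irr}(b) gives the stated value of $m_0$, and $m_0\geq8$ gives $e\geq2$.

By the second formula, $e$ divides $|w|$, and $\gen{w}s$ contains a conjugate of $x^{\pm1}$ whenever $\lambda(s)$ is not real. These conclusions hold for every element $w$ of $H$ whose fixed space on $V$ is a line.

\step{(1) If $p=5$, then $x$ is a $2$-element, $S$ is a $2$-group, and $\rmO_3(H_V)=1$.}

Choose a $2$-element $s\in S$ with $\lambda(s)=i$. Let $w_2$ and $w_3$ be the $2$-part and the $3$-part of $w$. Let $W$ be the fixed space of $w_2$ in a complex module affording $\chi$. The character of $\gen{w_3}\times\gen{s}$ on $W$ takes values in $\bbQ(i)$. It is therefore fixed by the Galois automorphism that inverts $3$-power roots of unity and fixes $2$-power roots of unity.

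It follows that $s$ has equal traces on the eigenspaces of $w_3$ for $\alpha$ and $\alpha^{-1}$. So its trace on $W$ lies in $i+2\mathbb{Z}[i]$ and is not real. Hence $\chi$ is non-real on some element of $\gen{w_2}s$, and $x$ is a $2$-element.

By Lemma \ref{irr}(a), $\C_G(x)$ is a $2$-group. As $w$ commutes with a conjugate of $x$, it is a $2$-element. If $y\in S$ is a $3$-element, then $\C_V(wy)=\C_V(w)$. So $wy$ is a $2$-element too, and $y=1$.

Finally, let $B$ be a minimal normal $3$-subgroup of $H_V$. Since $\chi(x)\neq0$, the element $x$ fixes a weight of $B$, and this weight is non-trivial. So $\C_B(x)\neq1$. But the centralizer of $x$ in $H_V$ has order $m_0$, which is a power of $2$.

\step{(2) $c(g)\neq10$.}

Otherwise $|w|=2$, $z\neq1$ and $|S|=8$. So $e=2$, $m_0=16$, and $\chi(x)$ has imaginary part $\pm2$. With $d=\dim V$ we have $\chi(w)=2-d$. The second orthogonality relation in $H$ gives $1+2(d-2)^2\leq8$, so $d\leq3$.

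Let $d=3$. The subgroup $\rmO_2(H_V)$ contains its centralizer, so its homogeneous components are three lines. The group $H_V$ induces $S_3$ on them. Since $|\chi(x)|>1$, the element $x$ fixes each line. As $\C_V(x)=0$, we may assume that $x$ is diagonal with Brauer eigenvalues $(i,i,-1)$. Its conjugates generate a diagonal group of order $16$. An element interchanging the first two lines also centralizes $x$. This gives $m_0\geq32$, a contradiction.

Let $d=2$. Then $x$ acts as a scalar of order $4$, so $|H_V|=m_0=16$ and $H_V/\Z(H_V)$ is a four-group. The square of a non-central element is $\pm1$, since otherwise that element would be irrational. So each non-trivial coset of $\Z(H_V)$ contains two elements with eigenvalues $1$ and $-1$. The elements of $G$ over these six have density $3/8$, and their centralizer orders are divisible by $10$. By (1), such an order is either of the form $5\cdot2^j7^b$ with $j\geq1$, or divisible by $50$. Now \eqref{count} gives
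\[
\frac38<\frac15\cdot\frac76+\frac1{20}\cdot\frac32\cdot\frac76=\frac{77}{240},
\]
which is false. This completes the proof of (a).

\step{(3) Part (b) holds.}

By \eqref{avg}, we may take $x\in S$ with $\lambda(x)$ of order $6$. So $6$ divides $|x|$, and $\gen{w,x}$ is an abelian group of order at least $6|w|$. Hence $e$ is even and $6|w|\leq3e^2$. Also $e$ divides $|w|$, and hence $t$.

Let $e=2$. Then every element of $H$ whose fixed space on $V$ is a line is an involution. As in (1), $\ker\lambda$ is a $2$-group, so $9\nmid t$. If $c(g)=42$, then $\C_P(w)$ has order $7$, and elements of order $3$ in $\C_G(w)$ act non-trivially on it. So $z=1$ and $c(g)=7|S|\geq84$, a contradiction.

Let $c(g)=14$. Then $|w|=2$, $e=2$ and $|S|=12$. By Lemma \ref{standard}(a), a Sylow $2$-subgroup $T$ of $H$ has a cyclic subgroup $\gen{a}$ of index $2$. If $|T|\geq16$, then $\N_G(\gen{a})$ induces at most two of the at least four automorphisms of $\gen{a}$. So $a$ is irrational, which is impossible because $6$ divides $|x|$.
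\end{proof}

Split $\Omega$ into three parts. Let $\Omega_0$ consist of the $\{2,3\}$-numbers in $\Omega$. Let $\Omega_1$ consist of the members in which $5$ or $7$ has exponent exactly $1$, and let $\Omega_2$ consist of the rest. Put $s_i=\sum_{m\in\Omega_i}1/m$. The class equation becomes
\begin{equation}\label{class}
1=s_0+s_1+s_2+\frac1{m_0}.
\end{equation}
All members of $\Omega$ are at least $8$. Hence $s_0<11/12-1/6=3/4$ and $1/m_0\leq1/8$. The two fields in Lemma \ref{exact} are different, so only one of the primes $5$ and $7$ can occur with exponent $1$ in members of $\Omega$.

\begin{lem}\label{squares}
We have $25,49\notin\Omega$. Consequently $s_2<0.165$. Moreover, $s_2<0.11$ if $7\nmid|G|$, and $s_2<0.052$ if $5\nmid|G|$.
\end{lem}

\begin{proof}
Suppose that $c(z)=p^2$ with $p\in\{5,7\}$. By Lemma \ref{no57}, $|\Z(P_p)|\geq p^2$, so $\C_G(z)=\Z(P_p)$. Hence $z$ is central in $P$, $|P|=p^2$ and $|H|=|z^G|\leq48$. The members of $\Omega_0$ divide $|H|$ and are at least $8$, so $s_0\leq1/3$. By Lemma \ref{exact}, the members of $\Omega_1$ are even, so $s_1<3/10$. Also $s_2<3/20$. These bounds contradict \eqref{class}.

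It follows that
\[
s_2<3\left(\frac{21}{20}\cdot\frac{43}{42}-1\right)-\frac1{25}-\frac1{49}<0.165 .
\]
The other two bounds come from $3/20-1/25=0.11$ and $3/42-1/49<0.052$.
\end{proof}

\begin{lem}\label{rho}
We have $s_1+1/m_0<0.19$.
\end{lem}

\begin{proof}
This is clear if $\Omega_1$ is empty. In case (a) of Lemma \ref{exact},
\[
s_1+\frac1{m_0}<\frac15\cdot\frac{43}{42}-\frac1{10}+\frac1{16}<0.17 .
\]
In case (b) with $e\geq4$,
\[
s_1+\frac1{m_0}<\frac17\cdot\frac34\cdot\frac{21}{20}+\frac1{48}<0.14 .
\]
In case (b) with $e=2$, we have $m_0=12$ and
\[
s_1<\frac17\cdot\frac43\cdot\frac{21}{20}-\frac1{42}=\frac{37}{210}.
\]
If $14\in\Omega$, then $|G|_2\leq8$, so $s_0<3/4-3/16=9/16$. The right side of \eqref{class} is then less than $9/16+37/210+0.165+1/12<0.99$, which is impossible. Hence $14\notin\Omega$, and $s_1+1/m_0<37/210-1/14+1/12<0.19$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
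The class sizes of $C_2$, $D_{10}$, $A_4$ and $S_4$ are
\[
(1,1),\qquad(1,2,2,5),\qquad(1,3,4,4),\qquad(1,3,6,6,8),
\]
so these groups have $\delta=1$. The groups $1$ and $S_3$ have $\delta=0$. It remains to show that the group $G$ of this section does not exist. We use \eqref{class} together with Lemmas \ref{squares} and \ref{rho}.

If $5\nmid|G|$, then $1<3/4+0.19+0.052=0.992$. If $8$ or $9$ is missing from $\Omega$, then $1<3/4-1/9+0.19+0.165<0.994$. Both are false. So $5$ divides $|G|$, and $8,9\in\Omega$. By Lemma \ref{notboth}(a), case (a) of Lemma \ref{exact} does not occur.

We claim that $x\in H$ and that $\bbK$ is $\bbQ(\sqrt{-3})$, $\bbQ(\sqrt2)$ or $\bbQ(\sqrt{-2})$. If $\Omega_1$ is not empty, this follows from Lemma \ref{exact}(b). Suppose that $\Omega_1$ is empty. Since
\[
\frac34+0.11+\frac18<1\qquad\text{and}\qquad\frac34+0.165+\frac1{12}<1,
\]
we see that $7$ divides $|G|$ and that $m_0$ is $8$ or $9$. Thus $G$ is not rational and $x\in H$. If $m_0=9$, then $x$ is a $3$-element with $\psi(x)=\pm3i$, which is impossible. So $\psi(x)^2=\pm8$, and the claim holds.

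Let $V$ be a minimal normal $5$-subgroup of $G$. Its Brauer character takes values in $\bbK$, and it is fixed by the Galois automorphism that raises the $|H|$-th roots of unity to the fifth power. As $-3$, $2$ and $-2$ are non-squares modulo $5$, this automorphism acts non-trivially on $\bbK$. So the Brauer character is rational, and $V$ is symplectic by Lemma \ref{modules}(a). Lemma \ref{notboth}(b) gives $\rmO_3(H_V)=1$. Then Lemma \ref{notboth}(a) contradicts $8,9\in\Omega$.
\end{proof}

\end{document}
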